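\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exe}[prop]{Example}
\newtheorem{defi}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{ques}[prop]{Question}
\newtheorem{theoi}{Theorem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\wt}{\widetilde}

\newenvironment{prv}{\par\noindent Proof:}{\hfill$\Box$\par\medskip}

\begin{document}

\title[The Shafarevich conjecture for Hirzebruch's covering varieties]{Pencils of Hyperplanes and the Shafarevich Conjecture for Hirzebruch's covering varieties with arbitrary weights}
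\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eyssidieux proved that a Hirzebruch covering surface with equal weights has a holomorphically convex universal covering space. We remove the restrictions on the dimension and on the weights. For any weighted hyperplane arrangement in $\PP^n$, the smooth projective models of the associated maximal abelian covering have holomorphically convex universal covering spaces. Their Shafarevich morphism is the Stein factorization of the Albanese map.

We also prove holomorphic convexity for the orbifold structures on the De Concini--Procesi compactification whose weights are equal, as conjectured by Eyssidieux, or have a common divisor at least $3$.

The final section discusses non-abelian coverings and the orbifold weights for which the question remains open.
\end{abstract}

\maketitle

The Shafarevich conjecture asserts that the universal covering space of a complex projective manifold is holomorphically convex. Eyssidieux \cite{Eys} verified it for the surfaces that Hirzebruch \cite{Hirz,BHH} attached to a line arrangement and to an integer $N$, the common branching order along the lines. He conjectured the analogous statement for hyperplane arrangements \cite[Conjecture 1]{Eys} and left the case of unequal weights open. This article proves his conjecture and treats Hirzebruch's abelian coverings for all weights in all dimensions.

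The Shafarevich conjecture holds when the fundamental group is linear \cite{EKPR}. It also holds for most of the candidate counterexamples of Bogomolov and Katzarkov \cite{BK}, by work of Eyssidieux and Funar \cite{EF}. In general it is false: a counterexample is constructed in the recent preprint \cite{OA}. For the groups considered here linearity was raised as a question in \cite{Eys}, and our arguments do not depend on the answer.

Let $\A=\{H_a\}_{a\in E}$ be a non-empty hyperplane arrangement in $\PP^n$, $n\ge1$, and let $X$ be its complement. A \emph{pencil} of $\A$ is a maximal set of at least three hyperplanes of $\A$ whose equations span a space of dimension $2$. In the plane, pencils correspond to points of multiplicity $\geq 3$. Each pencil defines a map $X\to\PP^1$. The first section studies the product of these maps. In its simplest form, its result reads:

\begin{theoi}\label{thmloops}
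Let $f:X\to(\PP^1)^s$ be the product of the maps defined by the pencils of $\A$. Every point of $(\PP^1)^s$ has a neighborhood $O$ such that every loop in $f^{-1}(O)$ which is homologous to zero in $X$ is homotopic to zero in $X$.
\end{theoi}

The map $f$ is already the main tool of \cite{Eys}. In the plane, once there are two pencils, it contracts at most one curve, which is handled there with a theorem of Fan \cite{Fan}. In higher dimension one has to control loops running through several components of a reducible fiber. We do so by enlarging the ambient space, keeping only the linear relations that hold inside the pencils. This is the construction behind the formal arrangements of Falk and Randell \cite{FR}, see also \cite{Yuz}. The new point is that, in the larger space, a loop can be pushed into a small ball that misses some of the hyperplanes. This allows an induction on their number.

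The second section applies these results to Hirzebruch's coverings. Let $d=(d_a)_{a\in E}$ be positive integers. Among the abelian coverings of $\PP^n$ which are \'etale over $X$ and whose ramification index along each $H_a$ divides $d_a$, there is a largest one. We call any smooth projective model $M_d(\A)$ of it a \emph{Hirzebruch covering variety}. The surfaces of \cite{Eys} are the case $n=2$, $d=(N,\dots,N)$.

\begin{theoi}\label{thmvar}
For every $n$, every $\A$ and every $d$, the universal covering space of $M_d(\A)$ is holomorphically convex, and the Shafarevich morphism of $M_d(\A)$ is the Stein factorization of its Albanese map.
\end{theoi}

Conjecture 1 of \cite{Eys} is stated for orbifolds. Let $\bar X$ be a De Concini--Procesi compactification of $X$ \cite{DCP}, with boundary $D=\sum D_i$. For positive integers $e=(e_i)$, let $\X(\bar X,D,e)$ be the orbifold with weight $e_i$ along $D_i$. The weight of a hyperplane is that of its strict transform.

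\begin{theoi}\label{thmorb}
The universal covering space of $\X(\bar X,D,e)$ is holomorphically convex in each of the following cases.
\begin{enumerate}[(a)]
\item All the weights are equal.
\item The weights have a common divisor $N\ge3$.
\item The weight of each hyperplane divides the weights of the $D_i$ mapping into it, and no pencil has exactly three hyperplanes of weight $>1$, with weights $p,q,r$ satisfying $\frac1p+\frac1q+\frac1r>1$.
\end{enumerate}
\end{theoi}

Case (a) is Eyssidieux's conjecture. For unequal weights, $M_d(\A)$ need not be an \'etale covering of one of these orbifolds, so Theorems \ref{thmvar} and \ref{thmorb} are different statements. We do not settle the orbifold question for all $e$.

The concluding section extends Theorem \ref{thmvar} to a cofinal family of finite coverings of $X$ and draws the group theoretical consequences. It ends with an explicit orbifold that our method does not reach. Numbered references to \cite{Eys} are to its arXiv version.

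\section{Arrangement groups, pencils and holomorphic convexity}

\subsection{The local groups of an arrangement}\label{local}

Let $E$ be a finite set and $V\subset\C^E$ a linear subspace. For $I\subset E$, we write $x_I$ and $V_I$ for the projections to $\C^I$ of a vector $x$ and of $V$. We put $V^\circ=V\cap(\C^*)^E$. We call $V$ \emph{simple} if the coordinates $x_a$ restrict to non-zero, pairwise non-proportional forms on $V$. If $V$ is simple, so are the $V_I$ and the subspaces containing $V$. From now on $V$ is simple.

A \emph{$2$-flat} of $V$ is a maximal subset $F\subset E$ with $\dim V_F=2$. Two distinct elements of $E$ lie in exactly one $2$-flat. A \emph{pencil} is a $2$-flat with at least three elements. It defines a map
$$f_F:V^\circ\to\PP(V_F)\simeq\PP^1,\qquad x\mapsto[x_F].$$

Let $p\in V$ and put $I=I(p):=\{a\mid p_a=0\}$. An open ball $B\subset V$ centered at $p$ will be called \emph{small} if no coordinate outside $I$ vanishes on it. In that case
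\begin{equation}\label{cone}
B\cap V^\circ\to V_I^\circ,\quad x\mapsto x_I,\quad\text{is a homotopy equivalence.}
\end{equation}
Indeed, $B\cap V^\circ$ is the trace on $B$ of the preimage of $V_I^\circ$ in $V$. This preimage is a vector bundle over $V_I^\circ$ and is invariant under the homotheties centered at $p$.

We obtain a morphism $j_I:\pi_1(V_I^\circ)\to\pi_1(V^\circ)$. Up to conjugation it depends only on $I$, because the points $p$ with $I(p)=I$ form a connected set. Every $2$-flat $F$ is of the form $I(p)$. The conjugates of the image of $j_F$ are the \emph{local groups} at $F$. They are abelian if $\#F=2$.

\begin{lem}\label{trans}
Let $I=I(p)$. The $2$-flats of $V_I$ are the $2$-flats $F$ of $V$ contained in $I$, and $j_I$ maps the local groups of $V_I$ at $F$ onto local groups of $V$ at $F$.
\end{lem}

\begin{prv}
If two coordinates of a $2$-flat vanish at $p$, they all do. This gives the first assertion. For the second, choose $p'$ with $I(p')=F$ in a small ball centered at $p$, and apply \eqref{cone} to $p'\in V$ and to $p'_I\in V_I$.
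\end{prv}

\begin{defi}
Let $\cP$ be a set of pencils of $V$. A group morphism $\rho:\pi_1(V^\circ)\to\Gamma$ is $\cP$-admissible if the local groups at all the pencils not in $\cP$ have abelian images.
\end{defi}

\subsection{Forgetting linear relations}

Fix a set $\cP$ of pencils of $V$ and define
$$W:=\{x\in\C^E\mid x_F\in V_F\ \text{ for all }F\in\cP\}\supset V.$$
Every $2$-flat of $W$ is contained in a unique $2$-flat of $V$. For $F\in\cP$ we have $W_F=V_F$, so $F$ is also a pencil of $W$. The next lemma is a version of the perturbation argument of \cite[Theorem 2.4]{Eys}.

\begin{lem}\label{enlarge}
Every $\cP$-admissible morphism $\rho:\pi_1(V^\circ)\to\Gamma$ is the composition of $\pi_1(V^\circ)\to\pi_1(W^\circ)$ with a $\cP$-admissible morphism $\rho':\pi_1(W^\circ)\to\Gamma$.
\end{lem}

\begin{prv}
If $\#E\le1$, then $W=V$. Otherwise $\dim V\geq2$. Let $\iota:\C^2_{s,y}\to V$ be a general affine map and let $L_a$ be the line $x_a\circ\iota=0$. By Zariski's hyperplane section theorem \cite{HL}, $\iota$ induces an isomorphism $\pi_1(\C^2\setminus\bigcup L_a)\to\pi_1(V^\circ)$.

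The $L_a$ are graphs $y=y_a(s)$ with distinct slopes. Their intersection points $(s_F,t_F)$ are indexed by the $2$-flats $F$ of $V$, and the $s_F$ are distinct. Choose closed disks $\Delta'_F$ centered at $t_F$ and disjoint closed disks $\Delta_F$ centered at $s_F$ with the following property. For $s\in\Delta_F$, the points $y_a(s)$ with $a\in F$ are interior to $\Delta'_F$, while the other ones are pairwise distinct and lie outside $\Delta'_F$.

Join a base point $s_0$ to the disks $\Delta_F$ by arcs that meet only at $s_0$ and run outside the disks. Let $\FF$ be the free group $\pi_1(\C\setminus\{y_a(s_0)\}_{a\in E})$. Transport along the arcs identifies the fundamental group of the punctured disk $\Delta'_F$ with a free factor $\FF_F$ of $\FF$.

By the Zariski--Van Kampen theorem (see e.g. \cite{CS}), $\FF$ surjects onto $\pi_1(\C^2\setminus\bigcup L_a)$, and the kernel is normally generated by the elements
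\begin{equation}\label{vk}
g^{-1}\beta(g),\qquad g\in\FF_F.
\end{equation}
Here $F$ runs over the $2$-flats of $V$, and $\beta$ runs over the braids traced by the points $y_a(s)$, $a\in F$, along the loops of $\Delta_F$ over which these points stay distinct. The same theorem shows that $\FF_F$ surjects onto $\pi_1((\Delta_F\times\Delta'_F)\setminus\bigcup L_a)$. In particular, its image in $\pi_1(V^\circ)$ is a local group at $F$.

Now let $\iota':\C^2\to W$ be a general affine map very close to $\iota$, with lines $L'_a$. Since the slopes are distinct, all the intersection points of the $L'_a$ lie in the bidisks $\Delta_F\times\Delta'_F$. We may therefore use the same disks, arcs and subgroups $\FF_F\subset\FF$ to present $\pi_1(W^\circ)\simeq\pi_1(\C^2\setminus\bigcup L'_a)$. A finite set of loops generating $\FF$ stays in $W^\circ$ during the linear homotopy from $\iota$ to $\iota'$. Hence the new surjection $\FF\to\pi_1(W^\circ)$ is the composition $\FF\to\pi_1(V^\circ)\to\pi_1(W^\circ)$.

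Let us check that $\rho$ kills the relations \eqref{vk} of the new presentation. If $F\in\cP$, the lines $L'_a$, $a\in F$, are still concurrent, so the relations attached to $F$ have not changed. If $F\notin\cP$, the braids $\beta$ are pure, so they act trivially on the abelianization of $\FF_F$. The relations then lie in $[\FF_F,\FF_F]$, which $\rho$ kills. Thus $\rho$ factors through a morphism $\rho'$ defined on $\pi_1(W^\circ)$.

Finally, let $F'\notin\cP$ be a pencil of $W$. The $2$-flat $F$ of $V$ containing it is not in $\cP$. The lines $L'_a$, $a\in F'$, meet inside $\Delta_F\times\Delta'_F$, so a local group at $F'$ is contained in the image of $\FF_F$. Its image under $\rho'$ is therefore abelian.
\end{prv}

\subsection{Loops along which the pencils are almost constant}

Put
$$P:=\prod_{F\in\cP}\PP(V_F),\qquad f:=(f_F)_{F\in\cP}:V^\circ\to P.$$
If $\cP$ is empty, $P$ is a point. A morphism \emph{kills} a free loop if the corresponding conjugacy class lies in its kernel.

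\begin{prop}\label{key}
Every $c\in P$ has a neighborhood $O$ with the following property. If all the coordinates have winding number zero along a loop of $f^{-1}(O)$, then this loop is killed by every $\cP$-admissible morphism.
\end{prop}

\begin{prv}
We argue by induction on $\#E$, the case $E=\emptyset$ being trivial. If $c$ is not in the closure of $f(V^\circ)$, we can choose $O$ with $f^{-1}(O)=\emptyset$. Otherwise, choose unit vectors $x^{(k)}\in V^\circ$ such that $f(x^{(k)})\to c$ and $x^{(k)}\to u\in V\setminus\{0\}$. Then
\begin{equation}\label{limit}
c_F=[u_F]\quad\text{for all $F\in\cP$ with $u_F\neq0$.}
\end{equation}

\emph{Step 1: a vector of $W$.} Consider the graph whose vertices are the $a$ with $u_a\ne0$, two of them being adjacent when they lie in a common $F\in\cP$. Let $C$ be a connected component of this graph and let $I=E\setminus C$. Define $v\in\C^E$ by $v_C=u_C$ and $v_I=0$.

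For $F\in\cP$, the support of $u_F$ is either contained in $C$ or disjoint from $C$. Hence $v_F=u_F$ or $v_F=0$, and in both cases $v_F\in V_F$. So $v\in W$, and $I(v)=I$.

\emph{Step 2: the choice of $O$.} Fix $b\in C$. If $a,a'\in C$ lie in a common $F\in\cP$, then $x_a/x_{a'}$ is a function of $f_F(x)$. By \eqref{limit}, this function is continuous at $c_F$, with value $v_a/v_{a'}$. Since $C$ is connected, for $O$ small enough we have
\begin{equation}\label{pos}
\mathrm{Re}\left(\frac{x_a/v_a}{x_b/v_b}\right)>0\qquad\text{for all }x\in f^{-1}(O),\ a\in C.
\end{equation}

By Lemma \ref{trans}, $\cP_I:=\{F\in\cP\mid F\subset I\}$ is a set of pencils of $W_I$. Since $\#I<\#E$, the induction hypothesis applies to $W_I$ and $\cP_I$. It gives a neighborhood $O_I$ of $(c_F)_{F\in\cP_I}$. We shrink $O$ so that it projects into $O_I$.

\emph{Step 3: pushing a loop towards $v$.} Let $x:S^1\to f^{-1}(O)$ be a loop along which all the coordinates have winding number zero. Write $x_b/v_b=\exp\phi$ with $\phi:S^1\to\C$ continuous. For $T>0$ large, consider the two families of loops of $W$
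$$x+t\exp(\phi)\,v\quad(0\le t\le T),\qquad\qquad x+T\exp(t\phi)\,v\quad(0\le t\le1).$$
In both, the coordinates indexed by $I$ are those of $x$, so they do not vanish. The coordinates indexed by $C$ do not vanish in the first family by \eqref{pos}, nor in the second because $T$ is large.

Hence $x$ is freely homotopic in $W^\circ$ to $x+Tv$, and then to $v+x/T$ by rescaling. For $T$ large, this last loop lies in a small ball of $W$ centered at $v$. Under \eqref{cone} it corresponds to the loop $x_I/T$ of $W_I^\circ$.

\emph{Step 4: conclusion.} Let $\rho$ be $\cP$-admissible and let $\rho'$ be given by Lemma \ref{enlarge}. By Lemma \ref{trans}, the morphism $\rho'\circ j_I$ is $\cP_I$-admissible on $\pi_1(W_I^\circ)$. The loop $x_I/T$ lies over $O_I$ and its coordinates have winding number zero. By the choice of $O_I$, it is killed by $\rho'\circ j_I$. So $\rho$ kills $x$.
\end{prv}

Let us return to an arrangement $\A=\{H_a\}_{a\in E}$ in $\PP^n$, with equations $\ell_a$ and complement $X$. The image $V$ of $(\ell_a)_a:\C^{n+1}\to\C^E$ is simple, and its pencils are those of $\A$. The cone over $X$ is the product of $V^\circ$ with a vector space, so we have a surjection $\pi_1(V^\circ)\to\pi_1(X)$. The images of the local groups will again be called local groups, and we view the $f_F$ as maps defined on $X$.

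Recall from \cite{OT} that $H_1(X,\Z)$ is generated by the meridians $\gamma_a$, with the single relation $\sum\gamma_a=0$. Winding numbers identify its dual with the group of monomials $\ell^m=\prod\ell_a^{m_a}$, where $m\in\Z^E$ and $\sum m_a=0$. A loop which is homologous to zero in $X$ therefore lifts, by normalizing one $\ell_a$ to be $1$, to a loop along which all the coordinates have winding number zero.

Theorem \ref{thmloops} follows: take for $\cP$ the set of all pencils, so that the morphism $\pi_1(V^\circ)\to\pi_1(X)$ is $\cP$-admissible.

\subsection{A criterion for holomorphic convexity}\label{setting}

The following setting includes both the coverings and the orbifolds of the introduction. Let $\pi:Y\to X$ be a connected finite \'etale covering. Let $\bar Y$ be a smooth projective compactification of $Y$ with simple normal crossing boundary $D=\sum D_i$, such that $f_F\circ\pi$ extends to $\bar Y$ for every pencil $F$. For positive integers $e=(e_i)$, let $\Y=\X(\bar Y,D,e)$ be the root stack of \cite[Section 1.1]{Eys}. If all the $e_i$ are $1$, then $\Y=\bar Y$.

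We have $\pi_1(\Y)=\pi_1(Y)/K$, where $K$ is normally generated by the $e_i$-th powers of the meridians of the $D_i$. We regard $K$ as a subgroup of $\pi_1(X)$.

By the \emph{universal covering space} $\wt Y$ of $\Y$ we mean, as in \cite{EF}, the moduli space of its universal covering stack. It is a normal complex space on which $\pi_1(\Y)$ acts properly discontinuously with quotient $\bar Y$. If $U\subset\bar Y$ is open and connected, the stabilizer of a connected component of its preimage is conjugate to the image of $\pi_1(U\cap Y)$.

\begin{defi}
A pencil $F$ is abelian for $\Y$ if $K$ contains the commutator subgroup of every local group at $F$. It is of infinite type for $\Y$ if $f_F\circ\pi$ factors as $\Y\to\mathcal C_F\to\PP(V_F)$, where $\mathcal C_F$ is a compact orbicurve with infinite fundamental group.
\end{defi}

\begin{prop}\label{finite}
Let $\cP$ be a set of pencils containing all those which are not abelian for $\Y$, and let $\bar f:\bar Y\to P$ extend $f\circ\pi$. Every connected component $Z$ of a fiber of $\bar f$ has a connected open neighborhood $U$ such that the image of $\pi_1(U\cap Y)\to\pi_1(\Y)$ is finite and abelian.
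\end{prop}

\begin{prv}
Let $K_0\subset\pi_1(X)$ be generated by the commutator subgroups of all the local groups at the pencils not in $\cP$. It is normal in $\pi_1(X)$ and contained in $K$, and the morphism $\pi_1(V^\circ)\to\pi_1(X)/K_0$ is $\cP$-admissible. Let $O$ be the neighborhood of $\bar f(Z)$ given by Proposition \ref{key}.

Let $D_1,\dots,D_r$ be the components of $D$ that meet $Z$. Let $\Lambda$ be the group of monomials $\ell^m$, $\sum m_a=0$, whose pull back to $\bar Y$ has order zero along $D_1,\dots,D_r$. Such a function is holomorphic and invertible near $Z$. It is constant on $Z$, which is compact and connected, so it has a logarithm near $Z$. Since $\Lambda$ is finitely generated, there is a connected open neighborhood $U\subset\bar f^{-1}(O)$ of $Z$ on which every element of $\Lambda$ has a logarithm.

Consider $h:\pi_1(U\cap Y)\to H_1(X,\Z)$. By Proposition \ref{key}, its kernel maps into $K_0\subset K$. Hence the image $G$ of $\pi_1(U\cap Y)$ in $\pi_1(\Y)$ is a quotient of the finitely generated abelian group $\mathrm{Im}(h)$.

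Let $\mu_1,\dots,\mu_r\in\pi_1(U\cap Y)$ be meridians of $D_1,\dots,D_r$. By definition, $\Lambda$ is the annihilator of the classes $h(\mu_i)$. By the choice of $U$, it annihilates $\mathrm{Im}(h)$. So the $h(\mu_i)$ generate a subgroup of finite index in $\mathrm{Im}(h)$. Each $\mu_i$ has finite order in $\pi_1(\Y)$, hence $G$ is finite.
\end{prv}

We shall use two classical results. First, if the fibers of a holomorphic map defined on a normal complex space have compact connected components, then these components are the fibers of a proper holomorphic map onto a normal complex space, the Stein factorization \cite{Car}. The second is a theorem of Le Barz \cite{LeBa}. Let $S\to S'$ be a ramified covering, in the sense that every point of $S'$ has an open neighborhood whose preimage is a disjoint union of open sets finite over it. If $S'$ is Stein, so is $S$. This theorem plays the same role in \cite[Theorem 3.8]{Eys}.

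\begin{theo}\label{crit}
Let $\cP$ be a set of pencils of infinite type for $\Y$, and assume that all the other pencils are abelian for $\Y$. Then $\wt Y$ is holomorphically convex. The fibers of its Cartan--Remmert reduction are the connected components of the fibers of $\wt Y\to P$.
\end{theo}

\begin{prv}
By Proposition \ref{finite}, the connected components of the fibers of $\wt Y\to P$ are compact. Let $\wt Y\to S$ be the Stein factorization. The group $\Gamma=\pi_1(\Y)$ acts properly discontinuously and cocompactly on $S$. We have to show that $S$ is Stein.

For $F\in\cP$, the universal covering $R_F$ of $\mathcal C_F$ is a disk or a complex line. So $R=\prod R_F$ is Stein. The map $\wt Y\to P$ lifts to a map $\wt Y\to R$, equivariant with respect to a morphism $\Gamma\to\prod\pi_1(\mathcal C_F)$. Let $\Gamma_0$ be the kernel of this morphism. Since $R\to P$ has discrete fibers, the lift factors through a map $S\to R$ with discrete fibers.

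The group $\Gamma/\Gamma_0$ acts cocompactly on $S/\Gamma_0$ and properly discontinuously on $R$. Therefore the equivariant map $S/\Gamma_0\to R$ is proper. Having discrete fibers, it is finite, so $S/\Gamma_0$ is Stein. Finally, $S\to S/\Gamma_0$ is a ramified covering, and $S$ is Stein by the theorem of Le Barz.
\end{prv}

\section{Hirzebruch covering varieties}

\subsection{Hirzebruch's construction with arbitrary weights}

Fix positive integers $d=(d_a)_{a\in E}$. For $I\subset E$, let $G_I$ be the quotient of $\bigoplus_{a\in I}\Z/d_a\Z$ by the subgroup generated by $(1,\dots,1)$. Thus $G_E$ is the quotient of $H_1(X,\Z)$ by the classes $d_a\gamma_a$. Let $Y_d\to X$ be the corresponding \'etale covering with group $G_E$.

\begin{defi}
A Hirzebruch covering variety $M_d(\A)$ is a smooth projective variety birational to $Y_d$.
\end{defi}

We fix a compactification $\bar Y_d$ as in subsection \ref{setting}, with all the $e_i$ equal to $1$. Thus $K$ is the kernel of $\pi_1(Y_d)\to\pi_1(\bar Y_d)$.

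Let $F$ be a pencil. For $a\in F$, let $s_a\in\PP(V_F)$ be the point $x_a=0$, and put $S_F=\{s_a\}_{a\in F}$. The same construction on $\PP(V_F)$ gives a smooth projective curve $C_F\to\PP(V_F)$ with Galois group $G_F$. On homology, $f_F$ induces the projection $G_E\to G_F$. So $f_F$ lifts to a surjective morphism $\bar Y_d\to C_F$.

The ramification index of $C_F$ over $s_a$ is the order of the $a$-th generator of $G_F$, namely $\nu_{F,a}=\gcd\bigl(d_a,\mathrm{lcm}_{b\in F\setminus\{a\}}d_b\bigr)$. By the Riemann--Hurwitz formula,
\begin{equation}\label{genus}
C_F\text{ has positive genus}\iff\sum_{a\in F}\Bigl(1-\frac1{\nu_{F,a}}\Bigr)\ge2.
\end{equation}

\subsection{The fundamental group of Hirzebruch covering varieties}

If $C_F$ has positive genus, then $F$ is of infinite type for $\bar Y_d$. The next proposition deals with all the other pencils, and this is why Theorem \ref{thmvar} needs no assumption on $d$.

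Recall that $\pi_1(V_F^\circ)$ is generated by meridians $\gamma_a$, $a\in F$, whose product in a suitable order is the class $\zeta$ of a $\C^*$-orbit. This class is central, and the quotient by $\langle\zeta\rangle$ is $\pi_1(\PP(V_F)\setminus S_F)$.

\begin{prop}\label{rational}
If $C_F$ is rational, then $F$ is abelian for $\bar Y_d$.
\end{prop}

\begin{prv}
We begin with an observation. Let $\alpha$ be a rational map from $\C$ to $X$, and suppose that the class of a small circle around $0$ belongs to the normal subgroup $\pi_1(Y_d)$. Then $\alpha$ lifts to $Y_d$ on a punctured disk. Each lift is algebraic, so it extends to a holomorphic disk in the projective variety $\bar Y_d$. Hence all the conjugates of this class belong to $K$.

Let $L=\pi_1(V_F^\circ)$, and let $L'$ be the kernel of $L\to\bigoplus_{a\in F}\Z/d_a\Z$. It contains $[L,L]$ and maps into $\pi_1(Y_d)$. Let $m$ be the least common multiple of the $d_a$, $a\in F$, and let $C_F^\circ\subset C_F$ be the complement of the preimage of $S_F$. There is an exact sequence
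$$1\to\langle\zeta^m\rangle\to L'\to\pi_1(C_F^\circ)\to1.$$

Since $C_F$ is a sphere, $\pi_1(C_F^\circ)$ is generated by loops around the punctures. We lift them to $L'$ and multiply the lifts by large powers of $\zeta^m$. Together with $\zeta^m$, this gives generators of $L'$, each conjugate in $L$ to some $\gamma_a^i\zeta^j$ with $i\ge0$ and $j>0$.

The element $\gamma_a^i\zeta^j$ is represented by the image of a small circle under the map $t\mapsto t^j(u+t^iu')$, where $u\in V_F$ spans the line $x_a=0$ and $u'\in V_F$ is general. Choose a linear section $\sigma$ of $\C^{n+1}\to V_F$, and a point $p\in\C^{n+1}$ at which exactly the forms indexed by $F$ vanish. The image of our element in $\pi_1(X)$ is then represented by a small circle on the rational curve
$$\alpha(t)=[\,p+t^j\sigma(u+t^iu')\,].$$
By the initial observation, every conjugate of the image of $L'$ lies in $K$.
\end{prv}

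The following generalizes \cite[Theorem 2.4]{Eys}.

\begin{coro}
If all the curves $C_F$ are rational, then $M_d(\A)$ is simply connected. Otherwise $b_1(M_d(\A))>0$.
\end{coro}

\begin{prv}
The fundamental group is a birational invariant of smooth projective varieties, so we may work with $\bar Y_d$. The second assertion is clear. For the first, Proposition \ref{rational} and Proposition \ref{key} with $\cP=\emptyset$ show that $K$ contains the commutator subgroup of $\pi_1(X)$. It also contains the $\gamma_a^{d_a}$, by the observation in the previous proof. These elements generate $\pi_1(Y_d)$.
\end{prv}

\subsection{The Shafarevich conjecture for $M_d(\A)$}

Let $\cP$ be the set of pencils such that $C_F$ has positive genus; it is given explicitly by \eqref{genus}. A rational map from a smooth variety to a smooth projective curve of positive genus is a morphism. So every model $M=M_d(\A)$ carries a morphism $g:M\to\prod_{F\in\cP}C_F$. Here is the precise form of Theorem \ref{thmvar}.

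\begin{theo}\label{shafvar}
The universal covering space of $M$ is holomorphically convex. For a holomorphic map $Z\to M$ from a compact connected reduced complex space, the following are equivalent:
\begin{enumerate}[(1)]
\item the image of $\pi_1(Z)\to\pi_1(M)$ is finite;
\item the map $H_1(Z,\Q)\to H_1(M,\Q)$ is zero;
\item the Albanese map of $M$ is constant on $Z$;
\item $g$ is constant on $Z$.
\end{enumerate}
\end{theo}

\begin{prv}
By Proposition \ref{rational}, Theorem \ref{crit} applies to $\bar Y_d$ and $\cP$. The map $\prod C_F\to P$ is finite. Hence the fibers of $\wt Y_d\to\prod C_F$ have compact connected components, and the Stein factorization $S$ of this map is Stein.

Let $M'$ be a smooth projective variety with birational morphisms to $M$ and to $\bar Y_d$. They induce isomorphisms on $\pi_1$. So they lift to maps $\wt{M'}\to\wt M$ and $\wt{M'}\to\wt Y_d$ of universal covering spaces, which are proper and surjective with connected fibers. These maps commute with the projections to $\prod C_F$. It follows that the fibers of $\wt M\to\prod C_F$ have compact connected components, with the same Stein factorization $S$. Thus $\wt M$ is holomorphically convex.

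The implication (1)$\Rightarrow$(2) is clear. Under (2), the map $Z\to\mathrm{Alb}(M)$ lifts to a vector space, so it is constant. The implication (3)$\Rightarrow$(4) holds because each $C_F$, $F\in\cP$, embeds in its Jacobian. Under (4), the image of $\pi_1(Z)$ stabilizes a connected component of a fiber of $\wt M\to\prod C_F$. This component is compact, so (1) holds.
\end{prv}

\subsection{The Shafarevich conjecture for the orbifolds $\X(\bar X,D,e)$}

We now take $Y=X$, and let $\bar X\to\PP^n$ be the De Concini--Procesi compactification attached to any building set \cite{DCP}. Pencils are irreducible flats, so they belong to every building set. Hence each $f_F$ extends to $\bar X$. If $n\geq2$, the base locus of $F$ gives rise to a boundary component $D_F$, whose meridian is the image of $\zeta\in\pi_1(V_F^\circ)$. Let $e_F$ be its weight. If $n=1$, then $\zeta$ is trivial in $\pi_1(X)$ and we put $e_F=1$.

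For $a\in F$, the fiber of $f_F$ over $s_a$ is contained in $D$. We put
$$m_{F,a}:=\gcd\{e_i\mid f_F(D_i)=\{s_a\}\}.$$

\begin{theo}\label{shaforb}
Assume that each pencil $F$ satisfies one of the following conditions:
\begin{enumerate}[(i)]
\item $\sum_{a\in F}(1-1/m_{F,a})\ge2$;
\item at most two hyperplanes of $F$ have weight $>1$;
\item exactly three hyperplanes of $F$ have weight $>1$, these three weights equal $2$, and $e_F\le2$.
\end{enumerate}
Then the universal covering space of $\X(\bar X,D,e)$ is holomorphically convex. The Shafarevich morphism is the Stein factorization of the product of the maps $f_F:\bar X\to\PP^1$ over the pencils satisfying (i).
\end{theo}

\begin{prv}
Let $\mathcal C_F$ be the orbicurve $\PP(V_F)$ with weight $m_{F,a}$ at $s_a$. The pull back of $s_a$ to $\X(\bar X,D,e)$ is $m_{F,a}$ times a Cartier divisor, so $f_F$ lifts to $\mathcal C_F$. Under (i), the Euler characteristic of $\mathcal C_F$ is $\le0$, and $F$ is of infinite type.

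Under (ii), the image of a local group at $F$ in $\pi_1(\X(\bar X,D,e))$ is generated by two elements whose product $\zeta$ is central in it. So it is abelian.

Under (iii), this image is generated by elements $x,y,z$ such that $\zeta=xyz$ is central in it and $x^2=y^2=z^2=\zeta^2=1$. Then $(xy)^2=(\zeta z)^2=1$, so $x$ and $y$ commute. The image is generated by $x$, $y$ and $\zeta$, so it is abelian.

Theorem \ref{crit} now gives the result.
\end{prv}

Let us deduce Theorem \ref{thmorb}.

In case (b), $N$ divides every $m_{F,a}$. The sum in (i) is at least $3(1-1/N)\ge2$, so every pencil satisfies (i).

In case (a), it remains to consider the common weights $1$ and $2$. For weight $1$, every pencil satisfies (ii). For weight $2$, a pencil satisfies (i) if $\#F\ge4$ and (iii) if $\#F=3$.

In case (c), a divisor $D_i$ with $f_F(D_i)=\{s_a\}$ maps into $H_a$, so the weight of $H_a$ divides $m_{F,a}$. If $F$ does not satisfy (ii), it has either at least four hyperplanes of weight $>1$, or exactly three with $\frac1p+\frac1q+\frac1r\le1$. In both situations it satisfies (i). The proof of Theorem \ref{thmorb} is complete.

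\section{Final remarks and open questions}

\subsection{Non-abelian coverings}

Theorem \ref{crit} does not require $Y\to X$ to be abelian, or even Galois.

\begin{coro}\label{cofinal}
Let $Y\to X$ be a connected finite \'etale covering which factors through $Y_{(N,\dots,N)}$ for some $N\ge3$. Then every smooth projective variety birational to $Y$ has a holomorphically convex universal covering space.
\end{coro}

\begin{prv}
By \eqref{genus}, all the curves $C_F$ attached to $d=(N,\dots,N)$ have positive genus. So every pencil is of infinite type for $\bar Y$, and Theorem \ref{crit} applies. One passes to the other models as in the proof of Theorem \ref{shafvar}.
\end{prv}

Every connected finite \'etale covering of $X$ is dominated by one of this kind. Some assumption on $Y$ is necessary. Indeed, the counterexample of \cite{OA} is built from finite coverings of the complement of the three curves $\varphi(z)=\omega s$, $\omega^3=1$, in a family of spheres with parameter $s$, where $\varphi$ is a Latt\`es map. Through $(s,z)\mapsto(s,\varphi(z))$, it is birational to a finite covering of the plane branched along lines.

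\subsection{Group theoretical consequences}

The equivalence of (1) and (2) in Theorem \ref{shafvar} shows that $M_d(\A)$ has property SSC of \cite[Section 3.5]{Eys}. In fact, rank one representations suffice to decide whether the image of $\pi_1(Z)$ is finite.

Theorem \ref{shaforb} answers \cite[Question 3.5]{Eys} affirmatively for the orbifolds it covers. The fundamental group of a connected closed substack has finite image exactly when the connected components of its preimage in the universal covering space are compact. By Theorem \ref{crit}, this means that the maps $f_F$ satisfying (i) are constant on it. This last property passes to connected unions.

\subsection{The remaining orbifold weights}

Outside the range of Theorem \ref{shaforb}, the pencils satisfying (i) need not determine the Shafarevich morphism.

\begin{exe}
Give weight $2$ to the six lines of the complete quadrilateral and weight $4$ to the four exceptional curves. No pencil satisfies (i), but the fundamental group is infinite.
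\end{exe}

\begin{prv}
All the $m_{F,a}$ equal $2$ and all the pencils have three lines. The Hirzebruch surface with $N=2$ is a K3 surface \cite[Example 2.3]{Eys}, on which the four exceptional curves lift to sixteen disjoint smooth rational curves. By \cite{Nik}, there is a double covering branched exactly along these curves, and it is a blown up complex torus. This surface is a finite \'etale covering of the orbifold.
\end{prv}

We could not decide whether Theorem \ref{thmorb}(b) holds for $N=2$. Here is a test case. For $k\ge2$, take the line at infinity and the affine lines
$$x=0,\ \dots,\ x=k,\qquad y=1,\ \dots,\ y=k,\qquad y=x,\qquad y=x+1.$$
Give weight $2$ to the last two lines and to the exceptional curves over the horizontal and vertical points at infinity. Give a large even weight $q$ to all the other components of $D$.

Let $D_1$ be the strict transform of the line at infinity, and let $D_2$ be the exceptional curve over its third multiple point. These two curves meet. Each inherits an orbifold structure of type $(2,2,q)$, so each of the corresponding substacks has a finite fundamental group.

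\begin{ques}
Does the fundamental group of the substack over $D_1\cup D_2$ have finite image in $\pi_1(\X(\bar X,D,e))$?
\end{ques}

A negative answer would show that Theorem \ref{thmorb} cannot be extended to all weights.

\end{document}
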